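\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\D}{\mathrm{D}^b}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Homogeneous varieties and geometric semiorthogonal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth projective varieties whose derived category embeds into that of a projective space, a quadric, a Grassmannian, or more generally a compact Hermitian symmetric space or a (co)adjoint variety $G/P$. They are exactly the quotients $G/Q$ with $Q\supset P$, even if Brauer twists are allowed. The proof combines the moduli of simple complexes, a positivity property of the equivariant Euler form on part of the fundamental alcove, and the Atiyah class. For arbitrary $G/P$ the classification fails, but we show that the complement of the derived category of a connected variety is never a phantom.
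\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be smooth projective varieties.\footnote{We work over $\C$. Varieties are connected, and functors are exact and $\C$-linear.} We call $Y$ a \emph{visitor} of $X$ if there is a fully faithful functor $\D(Y)\to\D(X)$, so that $\D(Y)$ is a semiorthogonal component of $\D(X)$. Bondal asked whether every $Y$ is a visitor of some Fano variety. This is known for complete intersections \cite{KKLL}, for curves \cite{Nar,FK} and in a number of other cases \cite{KL,Ara}.

The opposite problem is to fix a Fano variety and find all of its visitors. It is the geometric part of the problem of classifying admissible subcategories, and rational homogeneous varieties are the first case to consider. Their derived categories have full exceptional collections \cite{SvdK}, and mutations produce a large supply of components. For $\PP^2$ Pirozhkov proved that there are no others \cite{Pir}; see also \cite{BR} for obstructions to embeddings into surfaces. For $\PP^3$ the full exceptional collections are known up to mutation \cite{Nor}, but a component need not a priori be generated by part of such a collection. As far as we know, the published results do not determine the visitors of $\PP^n$ for general $n$, nor those of quadrics and Grassmannians.

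For these varieties the answer is as follows.

\begin{theorem}\label{classical}
Let $X$ be a projective space, a Grassmannian, or a smooth quadric of dimension at least $3$, and let $Y$ be a smooth projective variety of positive dimension. Then every fully faithful functor $\D(Y)\to\D(X)$ is an equivalence, and $Y\simeq X$.
\end{theorem}

This can be compared with the theorems of Lazarsfeld \cite{Laz} and Hwang--Mok \cite{HM}, by which a smooth positive-dimensional image of such an $X$ is either $X$ or a projective space.

Theorem \ref{classical} extends to two classes of varieties $X=G/P$, where $G$ is semisimple and simply connected. The \emph{Hermitian symmetric spaces} are the finite products of cominuscule varieties, that is, of Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties, the Cayley plane and the Freudenthal variety. The \emph{adjoint} and \emph{coadjoint} varieties of a simple group are those defined by the highest root and the highest short root. They include $\mathrm{Fl}(1,n;n+1)$, the Grassmannians of isotropic planes, and examples in every exceptional type.

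\begin{theorem}\label{main}
Let $X=G/P$ be a Hermitian symmetric space, an adjoint variety or a coadjoint variety. Let $Y$ be a smooth projective variety and $b\in\mathrm{Br}(Y)$. A fully faithful functor
\[
\Phi:\D(Y,b)\longrightarrow\D(X)
\]
exists if and only if $b=0$ and $Y\simeq G/Q$ for a parabolic subgroup $P\subset Q\subset G$. If $\dim Y=\dim X$, every such functor is an equivalence.
\end{theorem}

Two special cases are worth stating separately.

\begin{cor}
The visitors of $\PP^{n_1}\times\cdots\times\PP^{n_r}$ are the products of subsets of the factors. In particular $\D(\PP^m)$ embeds into $\D(\PP^n)$ only for $m=0$ and $m=n$.
\end{cor}

\begin{cor}
Let $X$ be as in Theorem \ref{main}, of Picard number one. A semiorthogonal decomposition of $\D(X)$ into two or more derived categories of (twisted) smooth projective varieties is a full exceptional collection.
\end{cor}

Some hypothesis on $X$ is needed: we will see in Remark \ref{example} that $\PP^1$ is a visitor of the cube of the flag threefold. The last assertion of Theorem \ref{main} does have a version for all homogeneous varieties. It says that the complement of a visitor cannot be a phantom or a quasi-phantom, although such categories occur already on rational surfaces \cite{Kra}.

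\begin{theorem}\label{phantom}
Let $X=G/P$ be any rational homogeneous variety, $Y$ a smooth projective variety, and $\Phi:\D(Y)\to\D(X)$ a fully faithful functor which is surjective on $K_0\otimes\mathbb{Q}$. Then $\Phi$ is an equivalence. In particular, every fully faithful endofunctor of $\D(G/P)$ is an equivalence.
\end{theorem}

We do not classify the components which are not derived categories of varieties, and we do not exclude phantoms in general.

To prove these theorems we regard $Y$ as the moduli space of the objects $\Phi(\co_y)$. This gives an action of $G$ on $Y$, about which nothing is known at first; it could even be trivial. Fix a maximal torus $T\subset G$, and for a $T$-module $V$ let $\kappa(V)$ be the sum of its weights. Let $\kappa$ be the dominant weight of the anticanonical bundle of $X$. The quotients of $X$ are recognized among all $G$-varieties by an inequality:

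\begin{theorem}\label{weights}
Let $X=G/P$, and let $Y$ be a smooth projective variety with an action of $G$. Suppose that for every $q\in Y^T$ the module $T_qY$ has no zero weight and
\begin{equation}\label{bound}
(\kappa(T_qY),\lambda)\leq(\kappa,\lambda)\qquad\text{for all dominant }\lambda.
\end{equation}
Then $Y\simeq G/Q$ as a $G$-variety, for some $Q\supset P$.
\end{theorem}

It remains to extract \eqref{bound} from full faithfulness. We evaluate the $T$-equivariant Euler form at $\exp(2\pi ix)$, with $x$ in the fundamental alcove. It becomes a diagonal sesquilinear form, whose entries are indexed by the fixed points of $X$ and have arguments $\pi f_\delta(x)$ for explicit affine functions $f_\delta$. Write $f_-$ and $f_+$ for the minimum and the maximum of these functions. Where $f_+-f_-<1$, the self-pairing of any class lies in a convex sector, and this constrains the objects $\Phi(\co_q)$:

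\begin{theorem}\label{sector}
Let $X=G/P$, and let $\Omega$ be a nonempty connected open subset of the fundamental alcove on which $f_+-f_-<1$. Let $E$ be a $T$-equivariant complex on $X$ with nonzero class in $K_0(X)$, such that $\Ext^*(E,E)\simeq\Lambda^*V$ as graded $T$-modules, where $V=\Ext^1(E,E)$. Then $V$ has no zero weight, and there is a constant $c$ such that
\[
f_-(x)\leq(\kappa(V),x)+c\leq f_+(x)\qquad\text{for all }x\in\Omega.
\]
\end{theorem}

For a Hermitian symmetric space all the $f_\delta$ vanish at one point, which is $\rho/h^\vee$ in each simple factor, and \eqref{bound} follows by moving away from this point. For a (co)adjoint variety we use instead a simplex $\Omega$, whose width is exactly what \eqref{bound} requires.

The closest earlier work is that of Polishchuk \cite{Pol}, to whom the idea of specializing the equivariant Euler form is due. For a class of varieties containing Grassmannians and quadrics he evaluated it at a torus element of finite order where it becomes Hermitian, and deduced congruences for exceptional objects. What we add is the variation of the torus element, and the application to objects which move in families. Recovering a variety from its point objects goes back to Bondal--Orlov \cite{BO}, and Lemma \ref{action} below is a variant of the invariance of semiorthogonal decompositions under connected groups \cite{KO}.

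\section{Moduli of point objects}

In this section $X=G/P$ is arbitrary, $Y$ is a smooth projective variety of dimension $m$, and $\Phi:\D(Y,b)\to\D(X)$ is fully faithful. By \cite{Orl,CS}, $\Phi$ is a Fourier--Mukai functor, with a kernel $\mathcal{K}$ on $Y\times X$ twisted in the $Y$ direction. Put $E_y=\Phi(\co_y)$. Then
\begin{equation}\label{ext}
\Ext^*(E_y,E_y)\simeq\Lambda^*T_yY
\end{equation}
as graded algebras, and $\Ext^*(E_y,E_{y'})=0$ for $y\neq y'$. If $F$ is a $b$-twisted vector bundle of positive rank, then $\chi(\Phi F,E_y)=\mathrm{rk}\,F$. Hence the class of $E_y$ in $K_0(X)$ is nonzero.

Call a complex $E$ \emph{simple} if $\Ext^{<0}(E,E)=0$ and $\Hom(E,E)=\C$. By \cite{Ina,Lie}, the simple complexes on $X$ form a $\gm$-gerbe over an algebraic space $M$, locally of finite type, with $T_{[E]}M=\Ext^1(E,E)$. In particular, two families over a scheme $S$ which define the same map $S\to M$ differ by a line bundle on $S$. The group $G$ acts on $M$ by $g\cdot[E]=[g_*E]$.

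\begin{lem}\label{action}
The map $y\mapsto[E_y]$ is an open immersion $Y\to M$ with $G$-stable image.
\end{lem}

\begin{proof}
\'Etale locally on $Y$ the kernel is a family of simple complexes, well defined up to a line bundle on the base. So it defines a morphism $Y\to M$. Its differential at $y$ is the map $\Ext^1(\co_y,\co_y)\to\Ext^1(E_y,E_y)$ induced by $\Phi$, which is an isomorphism. Therefore $\widehat{\co}_{M,[E_y]}\to\widehat{\co}_{Y,y}$ is a surjection from a quotient of a power series ring in $m$ variables onto a power series ring in $m$ variables, hence an isomorphism. The morphism is thus \'etale. It is injective on closed points, so it is an open immersion.

The set of pairs $(g,y)\in G\times Y$ with $g\cdot y\notin Y$ is closed. As $Y$ is proper, $U=\{g:\ g\cdot Y\subset Y\}$ is open in $G$. It contains the identity and is closed under multiplication. Since $G$ is connected, $G=U\cdot U=U$.
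\end{proof}

From now on $Y$ carries this action of $G$. We write $\D_T$ for equivariant derived categories.

\begin{lem}\label{lift}
For $q\in Y^T$ the object $E_q$ lifts to $\D_T(X)$, and \eqref{ext} is then an isomorphism of $T$-modules. If $b=0$, the kernel $\mathcal{K}$ lifts to $\D_T(Y\times X)$.
\end{lem}

\begin{proof}
Let $F$ be a simple complex on a smooth projective $T$-variety $Z$, and suppose that its pullbacks to $T\times Z$ by the action and by the projection are isomorphic. The pairs $(t,\,t_*F\xrightarrow{\sim}F)$ form an extension of $T$ by $\gm$. Such an extension is a torus, so it splits, and a splitting is an isomorphism between the two pullbacks which satisfies the cocycle condition. Perfect complexes satisfy descent, in the $\infty$-categorical sense, along $Z\to[Z/T]$. No higher coherences are needed, because the pullbacks of $F$ to $T^k\times Z$ have no negative self-extensions. So $F$ lifts to $\D_T(Z)$.

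For $F=E_q$ the two pullbacks define the same constant map $T\to M$, and $\mathrm{Pic}(T)=0$, so the above applies. The resulting action of $T$ on $\Ext^1(E_q,E_q)$ is its action on $T_{[E_q]}M=T_qY$. The torus acts on $\Ext^*(E_q,E_q)$ by algebra automorphisms, so \eqref{ext} is equivariant.

Now let $b=0$. Since $\mathcal{K}$ is a family of simple complexes, the direct image of $R\mathcal{H}om(\mathcal{K},\mathcal{K})$ on $Y$ has no negative cohomology and has $\mathcal{H}^0=\co_Y$. Thus $\mathcal{K}$ is simple. Since $Y\to M$ is equivariant, the two pullbacks of $\mathcal{K}$ differ by a line bundle on $T\times Y$ which is trivial on $\{1\}\times Y$. This bundle is trivial because $\mathrm{Pic}(T\times Y)=\mathrm{Pic}(Y)$.
\end{proof}

\section{Equivariant Euler form of $G/P$}

We identify the real weight space with its dual by the Weyl-invariant inner product for which the long roots of each simple factor have square length $2$. Fix a set of positive roots, and let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. The fundamental alcove is the set of $x$ with $0<(\alpha,x)<1$ for all $\alpha>0$.

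We take all parabolic subgroups to contain the negative Borel subgroup. Choose a dominant weight $\varpi$ such that the roots of $P$ are those with $(\alpha,\varpi)\leq0$. The $T$-fixed points $p_\delta$ of $X$ are indexed by the Weyl orbit $W\varpi$, and the tangent weights at $p_\delta$ are the roots $\alpha$ with $(\alpha,\delta)>0$. Let $\kappa_\delta$ be their sum. Then $\kappa_\varpi=\kappa$ and $\kappa_{w\varpi}=w\kappa$. The $\kappa_\delta$ are pairwise distinct, since the anticanonical bundle is ample.

For $E\in\D_T(X)$ let $E|_\delta\in R(T)$ be the character of the derived fiber at $p_\delta$. The $R(T)$-module $K_0^T(X)$ is free on the Schubert classes, and restriction to the fixed points is injective \cite[Chapter 5]{CG}. So if $[E]\neq0$ in $K_0(X)$, then $E|_\delta\neq0$ for some $\delta$. The fixed point formula reads
\begin{equation}\label{loc}
\chi^T(E,F):=\sum_i(-1)^i\,\mathrm{ch}\,\Ext^i(E,F)=\sum_{\delta\in W\varpi}\frac{\overline{E|_\delta}\cdot F|_\delta}{\prod_{(\alpha,\delta)>0}(1-e^{-\alpha})},
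\end{equation}
where $\overline{e^\lambda}=e^{-\lambda}$. We regard characters as functions on the real weight space by $e^\lambda(x)=e^{2\pi i(\lambda,x)}$, so that the bar becomes complex conjugation. Define
\begin{equation}\label{phase}
f_\delta(x)=(\kappa_\delta,x)-\frac12\sum_{\alpha>0}\sgn(\alpha,\delta),\qquad f_-=\min_\delta f_\delta,\qquad f_+=\max_\delta f_\delta.
\end{equation}
For a real number $s$ with $0<|s|<1$ we have
\[
\frac{1}{1-e^{-2\pi is}}=\frac{e^{\pi i(s-\frac12\sgn\, s)}}{|2\sin\pi s|}.
\]
At $p_\delta$, the number of positive tangent weights minus the number of negative ones is $\sum_{\alpha>0}\sgn(\alpha,\delta)$. Hence for $x$ in the fundamental alcove \eqref{loc} gives
\begin{equation}\label{diag}
\chi^T(E,E)(x)=\sum_\delta r_\delta(x)\,\bigl|E|_\delta(x)\bigr|^2\,e^{\pi if_\delta(x)},\qquad r_\delta(x)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sector}]
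Some $E|_\delta$ is a nonzero trigonometric polynomial, so it is nowhere zero on a dense open subset $\Omega'\subset\Omega$. For $x\in\Omega$ the sector
\[
\{re^{\pi is}:\ r>0,\ f_-(x)\leq s\leq f_+(x)\}
\]
has angle less than $\pi$, so it is closed under addition. By \eqref{diag} it contains $\chi^T(E,E)(x)$ for every $x\in\Omega'$.

On the other hand, if $\beta_1,\dots,\beta_m$ are the weights of $V$, then
\[
\chi^T(E,E)(x)=\prod_j\bigl(1-e^{\beta_j}(x)\bigr)=e^{\pi iu(x)}\prod_j2\sin\pi(\beta_j,x),
\]
where $u(x)=(\kappa(V),x)-m/2$. This is nonzero on $\Omega'$, so no $\beta_j$ is zero. The product of sines is real, so each $x\in\Omega'$ lies in one of the sets
\[
\Omega_N=\{x\in\Omega:\ f_-(x)\leq u(x)+N\leq f_+(x)\},\qquad N\in\mathbb{Z}.
\]
These are closed in $\Omega$ and form a locally finite family, so they cover $\Omega$. They are pairwise disjoint because $f_+-f_-<1$. As $\Omega$ is connected, $\Omega=\Omega_N$ for some $N$.
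\end{proof}

We now find suitable sets $\Omega$. For simple $G$ let $\theta$ be the highest root.

\begin{lem}\label{herm}
If $X$ is a Hermitian symmetric space, there is a point $x_0$ of the fundamental alcove such that $f_\delta(x)=(\kappa_\delta,x-x_0)$ for all $\delta$.
\end{lem}

\begin{proof}
The functions \eqref{phase} are additive in products, so we may assume that $X$ is cominuscule. Then $G$ is simple, and we can take for $\varpi$ a fundamental weight with $(\alpha,\varpi)\in\{0,\pm1\}$ for all roots $\alpha$. Write $\kappa=\iota\varpi$. Since $\sgn(\alpha,\delta)=(\alpha,\delta)$, we have $f_\delta(x)=(\delta,\iota x-\rho)$. Put $x_0=\rho/\iota$. It is strictly dominant, and we must check that $(\theta,\rho)<\iota$.

The roots $\alpha$ with $(\alpha,\theta)=1$ are positive. The involution $\alpha\mapsto\theta-\alpha$ permutes them and exchanges the values $0$ and $1$ of $(\alpha,\varpi)$. If there are $2k$ of them, then $(\theta,\rho)=k+1$, while $\iota=(\kappa,\theta)=k+2$.
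\end{proof}

\begin{lem}\label{adj}
Let $G$ be simple and let $\varpi$ be the highest root or the highest short root. Put $\nu=\rho$ if $\varpi$ is long and $\nu=\rho^\vee$ otherwise. Then $\kappa=\iota\varpi$ with $\iota=(\theta,\nu)$. The open simplex
\[
\Omega=\Bigl\{\frac{\nu-z}{\iota}:\ z\text{ strictly dominant},\ (\varpi,z)<1\Bigr\}
\]
lies in the fundamental alcove, and $|f_\delta|<\frac12$ on $\Omega$ for all $\delta$.
\end{lem}

\begin{proof}
The set of roots with $(\alpha,\varpi)>0$ is stable under $-s_\varpi$, so $\kappa=\iota\varpi$ for some $\iota$. From $(\kappa,\varpi)=(2\rho,\varpi)$ we get $\iota=(\rho,\varpi^\vee)$. If $\varpi$ is long, this is $(\theta,\rho)$. If $\varpi$ is short, $\varpi^\vee$ is the highest root of the dual root system, so $\iota=h-1=(\theta,\rho^\vee)$, where $h$ is the Coxeter number.

Let $x=(\nu-z)/\iota\in\Omega$. Then $(\theta,x)=1-(\theta,z)/\iota<1$. If $\varpi$ is long, then $\varpi=\varpi^\vee$ is a combination of all the simple coroots with positive integer coefficients, so $(\alpha_i^\vee,z)<1=(\alpha_i^\vee,\nu)$ for all $i$. If $\varpi$ is short, it is a combination of all the simple roots with positive integer coefficients, so $(\alpha_i,z)<1=(\alpha_i,\nu)$. In both cases $x$ is strictly dominant, and hence lies in the alcove.

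The elements $\delta\in W\varpi$ are roots, and $f_{-\delta}=-f_\delta$, so let $\delta>0$. For a root $\alpha\neq\pm\delta$, the number $\sgn(\alpha,\delta)$ equals $(\alpha,\delta)$ if $\delta$ is long, and $(\alpha^\vee,\delta)$ if $\delta$ is short. For $\alpha=\delta$ these pairings equal $2$. Therefore
\[
\frac12\sum_{\alpha>0}\sgn(\alpha,\delta)=(\delta,\nu)-\frac12,\qquad f_\delta(x)=\frac12-(\delta,z).
\]
Finally $0<(\delta,z)\leq(\varpi,z)<1$.
\end{proof}

\begin{cor}\label{ineq}
Let $X$ be as in Theorem \ref{main}, and let $E$ and $V$ be as in Theorem \ref{sector}. Then $V$ has no zero weight, and $(\kappa(V),\lambda)\leq(\kappa,\lambda)$ for all dominant $\lambda$.
\end{cor}

\begin{proof}
In the Hermitian case apply Theorem \ref{sector} to a small ball around the point $x_0$ of Lemma \ref{herm}. Evaluating at $x_0$ gives $c=-(\kappa(V),x_0)$. Evaluating at $x_0+\epsilon\lambda$ for small $\epsilon>0$ then gives
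\[
(\kappa(V),\lambda)\leq\max_{w\in W}(w\kappa,\lambda)=(\kappa,\lambda).
\]

In the (co)adjoint case apply it to the simplex of Lemma \ref{adj}. We get $|(\kappa(V),x)+c|\leq\frac12$ on the closure of $\Omega$. Let $\lambda\neq0$ be dominant, and compare the points of this closure given by $z=0$ and $z=\lambda/(\varpi,\lambda)$. We obtain $(\kappa(V),\lambda)\leq\iota(\varpi,\lambda)=(\kappa,\lambda)$.
\end{proof}

\section{Anticanonical weights of $G$-varieties}

This section contains the proof of Theorem \ref{weights}, which does not involve derived categories. The idea is to test \eqref{bound} at the source of a dominant one-parameter subgroup.

\begin{proof}[Proof of Theorem \ref{weights}]
The set $Y^T$ is finite, because its points are isolated. Choose a strictly dominant cocharacter $\mu$ which is not orthogonal to any tangent weight at any point of $Y^T$. Every component of the fixed locus of $\mu$ contains a point of $Y^T$, so this fixed locus equals $Y^T$. The Bia{\l}ynicki-Birula decomposition \cite{BB} has an open cell, so there is $q\in Y^T$ with $(\beta,\mu)>0$ for all weights $\beta$ of $T_qY$.

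Let $Q$ be the stabilizer of $q$. The tangent space $\mathfrak{g}/\mathfrak{q}$ of the orbit is a submodule of $T_qY$, so $\mathfrak{q}$ contains all the negative root spaces, and $Q$ is parabolic. Let $W_Q$ be the Weyl group of its Levi subgroup, and put
\[
\lambda=\sum_{w\in W_Q}w\mu.
\]
Since $T_qY$ is a representation of $Q$, its weights are permuted by $W_Q$. Hence $(\beta,\lambda)>0$ for every weight $\beta$ of $T_qY$, in particular for every positive root outside the Levi subgroup of $Q$. The roots of the Levi subgroup are orthogonal to $\lambda$. So $\lambda$ is dominant, and
\[
(\kappa(T_qY),\lambda)\ \geq\ (\kappa(\mathfrak{g}/\mathfrak{q}),\lambda)\ =\ (2\rho,\lambda)\ \geq\ (\kappa,\lambda).
\]
By \eqref{bound} both inequalities are equalities. The first equality forces $T_qY=\mathfrak{g}/\mathfrak{q}$. The orbit of $q$ is then open as well as projective, so $Y=G/Q$. The second equality says that all the roots of the Levi subgroup of $P$ are orthogonal to $\lambda$, which means that $P\subset Q$.
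\end{proof}

\section{Classification of visitors}

An isomorphism $Y\simeq X$ does not by itself make $\Phi$ an equivalence, since the complement of its image could be a phantom. The following lemma rules this out. We use Bridgeland's criterion \cite[Theorem 1.1]{Bri}: a fully faithful Fourier--Mukai functor is an equivalence if $E_y\otimes\omega_X\simeq E_y$ for all $y$.

\begin{lem}\label{equiv}
Let $X=G/P$ be arbitrary and let $\Phi:\D(Y)\to\D(X)$ be fully faithful. If $\dim Y=\dim X$ and the action of Lemma \ref{action} is transitive, then $\Phi$ is an equivalence.
\end{lem}

\begin{proof}
Let $n=\dim X$, let $E=E_y$, and let $\At:E\to E\otimes\Omega^1_X[1]$ be the Atiyah class. An element $v\in\mathfrak{g}$ defines a vector field on $X$. Up to sign, the class of the first order deformation obtained by moving $E$ along $v$ is the contraction
\[
\xi_v=(\mathrm{id}_E\otimes v)\circ\At\in\Ext^1(E,E),
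\]
see \cite{HT}. By transitivity we can choose $v_1,\dots,v_n$ such that the $\xi_{v_i}$ form a basis of $\Ext^1(E,E)=T_yY$. By \eqref{ext} these classes anticommute, and their product $\xi\in\Ext^n(E,E)$ is nonzero.

The product of the $\xi_{v_i}$, in any order, is the contraction of the iterated Atiyah class $E\to E\otimes(\Omega_X^1)^{\otimes n}[n]$ with the tensor product of the $v_i$ in the corresponding order. Taking the alternating sum over all orders, we find
\[
n!\,\xi=\pm(\mathrm{id}_E\otimes\sigma)[n]\circ a,
\]
where $a:E\to E\otimes\omega_X[n]$ is the $n$-th exterior power of $\At$, and $\sigma=v_1\wedge\cdots\wedge v_n$ is viewed as a map $\omega_X\to\co_X$.

By Serre duality there is a morphism $s:E\to E\otimes\omega_X$ with $s[n]\circ\xi\neq0$. Hence $s\circ(\mathrm{id}_E\otimes\sigma)$ is a nonzero endomorphism of the simple complex $E\otimes\omega_X$, and so is invertible. Thus $E\otimes\omega_X$ is a direct summand of $E$. As $E$ is indecomposable, $E\otimes\omega_X\simeq E$.
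\end{proof}

\begin{proof}[Proof of Theorems \ref{classical} and \ref{main}]
For $Q\supset P$ the projection $\pi:G/P\to G/Q$ satisfies $R\pi_*\co=\co$, so $\pi^*$ is fully faithful.

Conversely, let $\Phi:\D(Y,b)\to\D(X)$ be fully faithful, and let $G$ act on $Y$ as in Lemma \ref{action}. For $q\in Y^T$, Lemma \ref{lift} shows that Corollary \ref{ineq} applies to $E=E_q$ and $V=T_qY$. By Theorem \ref{weights}, $Y\simeq G/Q$ as a $G$-variety, with $Q\supset P$. This variety is rational, so its Brauer group vanishes and $b=0$. If $\dim Y=\dim X$, then $\Phi$ is an equivalence by Lemma \ref{equiv}. This proves Theorem \ref{main}.

The varieties of Theorem \ref{classical} are cominuscule, so $P$ is maximal, and $\dim Y>0$ forces $Q=P$.
\end{proof}

In Theorem \ref{phantom} positivity is not available, and the hypothesis on $K_0$ takes its place.

\begin{proof}[Proof of Theorem \ref{phantom}]
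Let $n=\dim X$ and $m=\dim Y$. By Lemma \ref{lift}, $\Phi$ lifts to a functor $\D_T(Y)\to\D_T(X)$ which preserves $\chi^T$. The map $K_0^T(Y)\to K_0^T(T\times Y)=K_0(Y)$ is surjective, by homotopy invariance and the localization sequence, since $T$ is an open orbit in a representation of $T$. So there are classes in $\Phi(K_0^T(Y))$ whose images form a basis of $K_0(X)\otimes\mathbb{Q}$. Their determinant with respect to the Schubert basis has nonzero augmentation. Hence they form a basis of $K_0^T(X)$ over the fraction field of $R(T)$.

Let $q\in Y^T$, $E=\Phi(\co_q)$ and $\kappa'=\kappa(T_qY)$. For $F\in\D_T(Y)$, Serre duality on $X$ and on $Y$ gives
\[
(-1)^n\chi^T(\Phi F,E\otimes\omega_X)=\overline{\chi^T(\co_q,F)}=(-1)^me^{-\kappa'}\chi^T(\Phi F,E).
\]
The form \eqref{loc} is nondegenerate, so $(-1)^n[E\otimes\omega_X]=(-1)^me^{-\kappa'}[E]$ in $K_0^T(X)$. Restricting to $p_\delta$ we get
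\[
\bigl((-1)^ne^{-\kappa_\delta}-(-1)^me^{-\kappa'}\bigr)\,E|_\delta=0.
\]
Thus $E|_\delta\neq0$ implies $\kappa'=\kappa_\delta$. There is at least one such $\delta$, so $\kappa'\in W\kappa$ and \eqref{bound} holds. There is only one, because the $\kappa_\delta$ are distinct. So the sum \eqref{loc} for $\chi^T(E,E)$ has exactly one nonzero term. Since $\chi^T(E,E)$ is the product of the $1-e^\beta$ over the weights $\beta$ of $T_qY$, none of these weights is zero.

By Theorem \ref{weights}, $Y\simeq G/Q$ with $Q\supset P$. The rank of $K_0(Y)$ is at least that of $K_0(X)$, so $Q=P$, and Lemma \ref{equiv} applies.

Finally, a fully faithful endofunctor of $\D(X)$ preserves the nondegenerate Euler form on the finite-dimensional space $K_0(X)\otimes\mathbb{Q}$, so it is bijective on this space.
\end{proof}

\begin{rmk}\label{example}
Theorem \ref{main} fails for products of adjoint varieties. Let $Z=\PP(T_{\PP^2})$ be the flag threefold, and let $L$ be the relative canonical bundle of $Z\to\PP^2$. Then $H^*(Z,L)=\C[-1]$ and $H^*(Z,L^{-1})=H^*(\PP^2,\mathcal{E}nd_0\,T_{\PP^2})=0$. So $F_0=\co_Z$ and $F_1=L[1]$ form an exceptional pair with $\Ext^*(F_0,F_1)=\C$ in degree $0$.

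On $Z^3$ the six objects $F_i\boxtimes F_j\boxtimes F_k$ with $i+j+k\in\{1,2\}$ form a strong exceptional collection. Its endomorphism algebra is the path algebra of a hexagon with alternating orientation. Take the simple representation at one vertex, and the indecomposable representation supported on the other five. Both are exceptional and there are no morphisms between them, while $\Ext^1$ has dimension $2$ in one direction and vanishes in the other. They generate the derived category of the Kronecker quiver, which is $\D(\PP^1)$. Thus $\PP^1$ is a visitor of $Z^3$, although it is not one of its homogeneous quotients.
\end{rmk}

\end{document}
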